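\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title{Castelnuovo semigroups without the Hilbert scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\AAA}{\mathbf{A}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cw}{\mathcal{CW}}
\newcommand{\cwv}{\mathcal{CW}^{\mathrm{ver}}_{5,d}}
\newcommand{\ms}{\mathcal{M}^{S}_{g,1}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{abstract}
We give a short proof of Pflueger's description of the irreducible components, and their dimensions, of the locus of pointed curves whose Weierstrass semigroup is generated by an interval. The original proof depends on Ciliberto's theorem on the Hilbert scheme of Castelnuovo curves and on a parameter count for each type of scroll. We replace both by one explicit system of linear equations, whose coefficients depend on a polynomial in one variable. Its rank has to be estimated only when that polynomial is a monomial.
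\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a point on a smooth curve $C$ of genus $g$. The pole orders of the regular functions on $C\setminus\{p\}$ form the \emph{Weierstrass semigroup} $S(C,p)$, which omits exactly $g$ positive integers. For a numerical semigroup $S$ with $g$ gaps, the pairs with $S(C,p)=S$ form a locally closed subset $\ms$ of $\cM_{g,1}$.

This note concerns the \emph{Castelnuovo semigroups}
$$S_{r,d}=\langle d-r+1,\ d-r+2,\ \dots,\ d\rangle .$$
Pflueger \cite{pfl} used them to show that $\ms$ need not have pure dimension.

\begin{thm}[{\cite[Theorem 1.1]{pfl}}]\label{t_intro}
Let $S=S_{r,d}$ have $g$ gaps, where $r\ge3$ and $d\ge 2r+1$.
\begin{enumerate}
\item Curves with semigroup $S$ exist, and every irreducible component of $\ms$ has dimension at least $g+3$ and at most $\frac43g+2$.
\item There are exactly two components, of unequal dimensions, when $r\geq 4$ and $r-1$ divides $d-1$, and also when $r=5$ and $d$ is even. For all other $r,d$ there is only one.
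\end{enumerate}
\end{thm}

We reprove this in its precise form \cite[Theorem 5.6]{pfl}, which identifies each component and gives its dimension; see Theorem \ref{t_main}.

Both proofs start from Castelnuovo's classical theorem, which places $C$ on a Veronese surface or on a scroll. The difficulty is that the linear system containing $C$ may be larger than expected on an unbalanced scroll, which could produce extra components. In \cite{pfl} these are excluded by computing cohomology on each Hirzebruch surface, counting the scrolls of each type in $\PP^r$, and comparing the result with a lower bound taken from Ciliberto's description of the Hilbert scheme of Castelnuovo curves \cite{cil}. Ciliberto's theorem is used again to separate the components.

Here all the scrolls are treated at once, by gluing two charts along $y=A(s)+s^{r-1}z$ for a variable polynomial $A$. A curve is then a polynomial $G(s,y)$ satisfying a divisibility condition that is linear in $G$. The lower bound on dimension becomes a count of equations in an affine space. For the upper bound, rescaling the variables reduces us to $A=s^a$, where it suffices to compare degrees (Lemma \ref{l_monomial} and Proposition \ref{p_irred}). No Hilbert scheme, higher cohomology, or stratification of the space of scrolls is needed, and no result of \cite{pfl} or \cite{cil} is assumed.

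Several elementary steps follow \cite{pfl}: the embedding by $|d\cdot p|$, the irreducibility of the hyperplane section at $p$, the use of Bertini's theorem, the Veronese case, and the final inequalities. So does the general plan of comparing a lower and an upper bound on dimension. The gluing is the classical way of deforming Hirzebruch surfaces \cite{kod}, and passing to a monomial by a torus action is a standard device, familiar in this subject from Pinkham's work \cite{pin}. What is new is the parameter space of Section \ref{s_scroll} and the proof of its irreducibility.

We know of no earlier proof other than that of \cite{pfl}. Deformation theory gives a general lower bound on $\dim\ms$ \cite{cfsv}, and the exact dimension for $g\le7$ \cite{ste}. The values $10$ and $11$ listed in \cite{ste} for $S_{3,7}$ and $S_{4,9}$ agree with Theorem \ref{t_main}.

\section*{Conventions}

The ground field is $\CC$. Integers $r\ge3$ and $d\ge2r+1$ are fixed, and
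$$k=r-1,\qquad n=d-k,\qquad S=S_{r,d}=\langle n,\dots,n+k\rangle.$$
Closures of loci of pointed curves are taken in $\ms$.

An integer $m$ is \emph{admissible} if $\eps=d-1-mk$ satisfies $0\le\eps\le k$. There are two admissible values when $k$ divides $d-1$, and otherwise one. Since $d-1\ge2k+2$, an admissible $m$ has either $m\ge3$, or $m=2$ and $\eps\ge2$. In particular
\begin{equation}\label{e_n}
n=(m-1)k+\eps+1>m+1.
\end{equation}

\section{Pointed Castelnuovo curves}

The semigroup $S$ is the union of the integer intervals $[jn,jd]$ for $j\ge0$. Counting the integers between consecutive intervals gives, for admissible $m$,
\begin{equation}\label{e_g}
g=\sum_{j\ge1}\max(0,\,d-1-jk)=\sum_{j=1}^m(d-1-jk)=\binom m2k+m\eps .
\end{equation}
This is Castelnuovo's bound for the genus of a curve of degree $d$ in $\PP^r$. We use the following textbook facts; see \cite[\S III.2]{acgh} or \cite[\S4.3]{gh}, and \cite{eh}.

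\begin{thm}[Castelnuovo, del Pezzo]\label{t_classical}
The quadrics containing a smooth, connected, nondegenerate curve $C\subset\PP^r$ of degree $d$ and genus $g$ cut out an irreducible surface $X$ of degree $k$. A nondegenerate irreducible surface of degree $k$ in $\PP^r$ is a rational normal scroll, possibly a cone, or a Veronese surface in $\PP^5$. Its ideal is generated by quadrics, and its Hilbert function depends only on $r$.
\end{thm}

Since $d>2k$, B\'ezout's theorem shows that $X$ is the only irreducible surface of degree $k$ containing $C$.

Recall that the scrolls are the images of the $\PP^1$-bundles $\tX\to\PP^1$ under the complete linear systems $|H|$, where $H$ is the class of a section with $H^2=k$. The class $H$ and the fiber class $F$ are a basis of the Picard group of $\tX$, and the canonical class is $K=-2H+(k-2)F$. The map $\tX\to X$ is an isomorphism unless $X$ is a cone, when it is the blow-up of the vertex, with exceptional curve $D\sim H-kF$. The ruling is unique, except that a smooth quadric ($k=2$) has two. We identify a smooth curve on $X$ with its strict transform on $\tX$.

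\begin{lemma}
For $(C,p)\in\ms$, the linear system $|d\cdot p|$ embeds $C$ in $\PP^r$.
\end{lemma}
\begin{proof}
As $2n>d$, the pole orders in $H^0(C,\cO_C(d\cdot p))$ are $0,n,\dots,d$, so this space has dimension $r+1$. Products of its elements realize every order in $S$. By induction on the pole order, they span the coordinate ring of $C\setminus\{p\}$, which is therefore embedded in $\AAA^r$. The point $p$ goes to infinity, and the map is an immersion there because both $d$ and $d-1$ occur.
\end{proof}

Thus each $(C,p)\in\ms$ determines a surface $X$ as in Theorem \ref{t_classical}.

\begin{lemma}\label{l_adj}
A smooth connected curve $C\subset\tX$ with $C.H=d$ and $C.F=m+1$ has genus $g$ if and only if $m$ is admissible.
\end{lemma}
\begin{proof}
We have $C\sim(m+1)H+(d-(m+1)k)F$, so by adjunction the genus is $\sum_{j=1}^m(d-1-jk)$. By \eqref{e_g}, this equals $g$ exactly when the sum includes all positive terms of the progression and no negative ones.
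\end{proof}

\begin{defn}
For admissible $m$, define the following subsets of $\ms$. The first two are the loci of \cite{pfl}.
\begin{itemize}
\item $\cwv$: the surface $X$ is a Veronese surface. This requires $r=5$ and $d$ even.
\item $\cw_{r,m,\eps}$: the surface $X$ is a scroll, on which $C\sim(m+1)H-(r-2-\eps)F$.
\item $\cY_m$: the surface $X$ is a scroll, and $C.F=m+1$ for some ruling of $\tX$.
\item $\cK$: the surface $X$ is a cone.
\end{itemize}
\end{defn}

By Lemma \ref{l_adj}, the sets $\cY_m$ and $\cwv$ cover $\ms$. The class of a Weil divisor on a cone is determined by its degree, so
\begin{equation}\label{e_cw}
\cw_{r,m,\eps}=\cY_m\cup\cK .
\end{equation}

\section{Equations on the Veronese surface}

\begin{prop}\label{p_ver}
If $r=5$ and $d=2e$, then $\cwv$ is nonempty and irreducible of dimension $g+e-3$.
\end{prop}
\begin{proof}
If $(C,p)\in\cwv$, then $C$ is a plane curve of degree $e\ge6$ on which some conic $\zeta$ cuts $d\cdot p$. A line contained in $\zeta$ would cut $e\cdot p$ and give $e\in S$, whereas $e<2e-4=n$. So $\zeta$ is smooth, and we may take $p=[0,0,1]$ and $\zeta=\{Q=0\}$ with $Q=xz-y^2$. The equation of $C$ cuts the same divisor on $\zeta$ as $x^e$. Up to a scalar it is therefore
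$$x^e+QG,\qquad G\text{ a form of degree }e-2.$$

Conversely, these forms span a linear system whose only base point is $p$, and they are smooth at $p$ when $G(p)\neq0$. By Bertini's theorem a general $G$ gives a smooth curve $C$. On any such smooth curve, in the chart $z=1$, the functions $Q$, $y$ and $x=y^2+Q$ vanish at $p$ to orders $d$, $1$ and $2$. Hence the quotients of $z^2,yz,xz,xy,x^2$ by $Q$ have poles of orders $d,\dots,d-4$ at $p$, and no other poles. So $S\subseteq S(C,p)$. The genus of $C$ is $\binom{e-1}2=(2e-5)+(2e-9)+\dots=g$, so $S(C,p)=S$. The conics cut out $|d\cdot p|$, and $(C,p)\in\cwv$.

Thus $\cwv$ is the image of a dense open subset of the $\binom e2$-dimensional space of forms $G$. Since $(C,p)$ determines $X$, the fibers are the orbits of the two-dimensional stabilizer of $(\zeta,p)$ in $\Aut\PP^2$. They have dimension $2$, because $\Aut(C,p)$ is finite. Finally $\binom e2-2=g+e-3$.
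\end{proof}

\section{Equations on a varying Hirzebruch surface}\label{s_scroll}

In this section $m$ is a fixed admissible integer.

\subsection{The surfaces $X_A$}
Let $\cA$ be the $k$-dimensional space of polynomials $A(s)$ of degree less than $k$. For $A\in\cA$, let $X_A\to\PP^1$ be obtained from two copies of $\AAA^1\times\PP^1$, with coordinates $(t,y)$ and $(s,z)$, by the gluing
$$t=1/s,\qquad y=A(s)+s^kz .$$
Let $\zeta$ be the section $y=z=\infty$, and $p$ its point over $s=0$. The local equations $1/y$ and $1/z$ of $\zeta$ show that $\zeta^2=k$.

\begin{lemma}\label{l_charts}
\begin{enumerate}
\item A $\PP^1$-bundle over $\PP^1$ with a section of self-intersection $k$ is isomorphic to some $(X_A,\zeta)$, compatibly with any given coordinate $s$ on the base.
\item If an irreducible complete curve in $X_A$ misses $\zeta$, then $A$ is constant and the curve is the section $y=A$, $z=0$.
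\end{enumerate}
\end{lemma}
\begin{proof}
(1) Trivialize the bundle over the two affine lines, with the section at infinity. After rescaling $z$, the transition is $y=A(s)+s^jz$ for a Laurent polynomial $A$, and $j=k$ because $j$ is the self-intersection. Absorb the terms of $A$ of negative degree into $y$, and those of degree at least $k$ into $z$.

(2) The function $y$ is regular on $X_A\setminus\zeta$, so it takes a constant value $y_0$ on the curve. The curve is not a fiber, so it has a point over $s=0$, where $z=(y_0-A)/s^k$ must be regular. Since $\deg A<k$, this forces $A=y_0$.
\end{proof}

\subsection{The space of equations}

\begin{defn}
Let $\cV$ be the vector space of polynomials
$$G(s,y)=\gamma s^ny^{m+1}+\sum_{j=0}^mf_j(s)y^j,\qquad \gamma\in\CC,\quad\deg f_j\le n.$$
Let $\cE_m\subset\cA\times\cV$ be the set of pairs $(A,G)$ such that
$$s^{km}\ \text{ divides }\ G(s,A+s^kz)\ \text{ in }\CC[s,z].$$
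Its fiber over $A$ is a linear subspace $W_A\subset\cV$.
\end{defn}

Writing $G=\sum g_j(s)(y-A)^j$, the condition is that $s^{k(m-j)}$ divides $g_j$ for $j<m$. This is a system of $k\binom{m+1}2$ polynomial equations in $(A,G)$, linear in $G$. Put
$$N=\dim\cV-k\binom{m+1}2=1+\sum_{j=0}^m(n+1-jk).$$
Then $\dim W_A\ge N$ for all $A$, and every irreducible component of $\cE_m$ has dimension at least $k+N$. As $n+1-jk=2+(d-1-(j+1)k)$, formula \eqref{e_g} gives
\begin{equation}\label{e_N}
k+N=k+1+2(m+1)+g+(\eps-k)=g+2m+\eps+3 .
\end{equation}

\begin{lemma}\label{l_monomial}
For $0\le a<k$, we have $\dim W_{s^a}\le N+\max(0,\,|k-2a|-2)$.
\end{lemma}
\begin{proof}
Put $b=k-a$, $u=y-s^a$ and $v=s^by$. An element $G\in W_{s^a}$ with $\gamma=0$ is a form of degree $m$ in $u$ and $s^k$, with coefficients in $\CC[s]$. Since $s^k=v-s^bu$, we can write
$$G=\sum_{j=0}^mh_j(s)\,u^jv^{m-j}.$$
As a polynomial in $s$, the product $u^jv^{m-j}$ has degree $e_j=ja+(m-j)b$. Its leading coefficient is $\pm y^{m-j}$, or $(y-1)^jy^{m-j}$ if $a=0$. These coefficients are linearly independent, so leading terms cannot cancel, and $\deg h_j\le n-e_j$ for each $j$. Allowing one more dimension for $\gamma$, we get
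$$\dim W_{s^a}\le1+\sum_{j=0}^m\max(0,\,n+1-e_j)=N+\sum_{j=0}^m\max(0,\,e_j-n-1).$$
The last sum is symmetric in $a$ and $b$, so suppose $a\le b$. By \eqref{e_n},
\begin{equation}\label{e_deg}
e_m\le\dots\le e_1\le(m-1)k\le n-1,\qquad e_0=e_1+b-a\le n-1+b-a .
\end{equation}
So only $j=0$ can contribute, and it contributes at most $\max(0,b-a-2)$.
\end{proof}

\begin{prop}\label{p_irred}
The variety $\cE_m$ is irreducible of dimension $k+N$.
\end{prop}
\begin{proof}
Let $Z$ be an irreducible component, let $B\subseteq\cA$ be the closure of its image, and let $c$ be the codimension of $B$. The substitutions
$$(A,G)\mapsto\big(\mu A(\lambda s)+\nu,\ G(\lambda s,(y-\nu)/\mu)\big),\qquad\lambda,\mu\in\CC^*,\ \nu\in\CC,$$
form a connected group preserving $\cE_m$. They therefore preserve $Z$ and $B$. In particular $B$ is a cone containing the constants, and $c<k$.

The half-open interval $\big[\frac{k-c-1}2,\frac{k+c+1}2\big)$ contains $c+1$ integers $a$, all with $0\le a<k$. The span of the corresponding monomials $s^a$ meets the cone $B$ in a nonzero polynomial $A$, for dimension reasons. Let $s^a$ be the lowest monomial in $A$. Letting $\lambda\to0$ in $\lambda^{-a}A(\lambda s)$ shows that
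$$s^a\in B,\qquad |k-2a|\le c+1 .$$
By Lemma \ref{l_monomial} and the upper semicontinuity of $\dim W_A$,
$$k+N\le\dim Z\le\dim B+\dim W_{s^a}\le (k-c)+N+\max(0,c-1).$$
This forces $c=0$ and $\dim W_{s^a}=N$. So every component dominates $\cA$, and the open subset of $\cA$ where $\dim W_A=N$ is nonempty. Over that subset $\cE_m$ is a vector bundle, so there is only one component.
\end{proof}

\subsection{The curves $C_{A,G}$}
For $(A,G)\in\cE_m$ with $G\ne0$, consider the polynomials
\begin{align*}
\Phi(t,y)&=t^nG(1/t,y)=\gamma y^{m+1}+\cdots,\\
\Psi(s,z)&=s^{-km}G(s,A+s^kz)=\gamma s^dz^{m+1}+\cdots .
\end{align*}
Regard them as binary forms of degree $m+1$ on the fibers of the two charts. They agree up to a unit on the overlap, so they define a divisor $C_{A,G}\subset X_A$. These divisors form a flat family. If $\gamma\neq0$, the leading coefficients show that $C_{A,G}$ cuts $d\cdot p$ on $\zeta$. Let $\cE_m^\circ\subseteq\cE_m$ be the open subset where $\gamma\ne0$ and $C_{A,G}$ is smooth and connected.

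\begin{lemma}\label{l_exists}
The set $\cE^\circ_m$ contains a point with $A$ nonconstant.
\end{lemma}
\begin{proof}
Take $A=s^a$ with $a=\lfloor k/2\rfloor$, and keep the notation of Lemma \ref{l_monomial}. Then $u=s^kz$ and $v=s^k(1+s^bz)$, and $ma\le mb\le n$ by \eqref{e_deg}. So $W_A$ contains
$$s^{n-mb}yv^m,\qquad s^{n-ma}u^m,\qquad u^m,\qquad v^m.$$
The first two give $\Phi=y^{m+1}$ and $\Phi=(t^ay-1)^m$, which have no common zero in the first chart. On the remaining fiber $s=0$, the last two give $\Psi=z^m$ and $\Psi=1$. As forms of degree $m+1$, their only common zero is $p$, where $z^m$ vanishes simply. By Bertini's theorem, a general combination of the four defines a divisor that is smooth away from $p$. It is smooth at $p$ as well, since it meets the fiber there with multiplicity one. By Lemma \ref{l_charts}(2) each of its components meets $\zeta$, hence contains $p$, so it is connected.
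\end{proof}

\begin{prop}\label{p_Y}
The map $(A,G)\mapsto(C_{A,G},p)$ sends $\cE^\circ_m$ onto $\cY_m$, with five-dimensional fibers, and the surface $\tX$ of $(C_{A,G},p)$ is $X_A$. Consequently $\cY_m$ is nonempty and irreducible of dimension $g+2m+\eps-2$.
\end{prop}
\begin{proof}
Let $(A,G)\in\cE_m^\circ$. The curve $C=C_{A,G}$ has genus $g$ by Lemma \ref{l_adj}. For $0\le i\le k$, let $A_i$ be the part of $A$ of degree less than $i$, and put
$$x_i=t^i\big(y-A_i(1/t)\big)=s^{k-i}z+(A-A_i)/s^i .$$
This is a polynomial in both charts, so it is a section of $\cO_{X_A}(\zeta)$, regular on $C\setminus\{p\}$. As $C$ meets $\zeta$ to order $d$ at $p$, the function $s$ is a local parameter on $C$ there and $z$ has a pole of order $d$. Thus $x_i$ has a pole of order $n+i$. So $S\subseteq S(C,p)$, with equality because both have $g$ gaps. Moreover the restriction map $H^0(X_A,\cO(\zeta))\to H^0(C,\cO(d\cdot p))$ is a surjection between spaces of dimension $r+1$, hence an isomorphism. Therefore $\tX=X_A$ and $(C,p)\in\cY_m$.

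Conversely, let $(C,p)\in\cY_m$, and let $\zeta\in|H|$ be the divisor on $\tX$ that cuts $d\cdot p$ on $C$. A fiber contained in $\zeta$ would cut $(m+1)p$ and give $m+1\in S$, contrary to \eqref{e_n}. As $\zeta.F=1$, it follows that $\zeta$ is a section. Choose a coordinate $s$ on the base vanishing at the image of $p$, and identify $\tX$ with some $X_A$ by Lemma \ref{l_charts}(1). Since $C$ cuts $d\cdot p$ on $\zeta$, its equations in the two charts can be taken to be
$$\Phi=y^{m+1}+\sum_{j\le m}\phi_j(t)y^j,\qquad\Psi=s^dz^{m+1}+\sum_{j\le m}\psi_j(s)z^j.$$
They agree up to a unit on the overlap, and the leading coefficients show that $s^n\Phi=s^{km}\Psi$. Call this function $G$. The expression
$$s^{km}\Psi=s^n(y-A)^{m+1}+\sum_{j\le m}\psi_j(s)\,s^{k(m-j)}(y-A)^j$$
shows that $G$ is a polynomial in $s$ and $y$, and the expression $s^n\Phi$ shows that its degree in $s$ is at most $n$. So $(A,G)\in\cE^\circ_m$ and $C=C_{A,G}$.

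By the first paragraph, every point of the fiber over $(C,p)$ arises from this construction, up to a scalar multiple of $G$. We count the choices. There are at most two rulings, and the coordinate $s$ depends on two parameters. The function $y=x_0$ is determined by its restriction to $C$, which is a nonconstant element of the two-dimensional space $H^0(C,\cO(n\cdot p))$. So $y$ is unique up to $y\mapsto\mu y+\nu$, and every such change is allowed (replace $A,z$ by $\mu A+\nu,\mu z$). This gives two more parameters. Then $A$ and $z$ are determined by $y=A+s^kz$, and the scalar in $G$ is a fifth parameter. Two choices give the same $(A,G)$ only if they differ by an element of the finite group $\Aut(C,p)$. So the fibers have dimension $5$.

The last assertion now follows from Proposition \ref{p_irred}, Lemma \ref{l_exists} and \eqref{e_N}.
\end{proof}

\section{The components of $\ms$}

We have covered $\ms$ by irreducible sets of known dimension. To see which of them give components, we find the closure of $\cY_m$.

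\begin{prop}\label{p_closure}
For admissible $m$, the closure of $\cY_m$ is $\cw_{r,m,\eps}$.
\end{prop}
\begin{proof}
By \eqref{e_cw}, we must show that $\overline{\cY_m}=\cY_m\cup\cK$.

First let $(C,p)\in\overline{\cY_m}$ have a smooth surface $X$. We claim that $(C,p)\in\cY_m$. If $k=2$, each of the two rulings of $X$ gives an admissible value $C.F-1$ by Lemma \ref{l_adj}, and the two numbers $C.F$ add up to $d$. When there are two admissible values, $d$ is odd, so both occur. This proves the claim for $k=2$.

If $k\ge3$, choose a family over a smooth curve with special fiber $(C,p)$ and all other fibers in $\cY_m$. After shrinking the base, embed it in $\PP^r$ by $|d\cdot p|$. By Theorem \ref{t_classical}, the quadrics through the fibers form a vector bundle and cut out a family of surfaces with constant Hilbert polynomial. This family is flat \cite[III.9.9]{har}, hence smooth near $X$, so $K^2$ and $K.C$ are constant near $X$. Now $K^2$ is $8$ on a smooth scroll and $9$ on the Veronese surface, so $X$ is a scroll. The formula $K.C=-2d+(k-2)\,C.F$ then gives $C.F=m+1$, as claimed.

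It remains to show that any $(C,p)\in\cK\setminus\cY_m$ lies in $\overline{\cY_m}$. Such a point lies in $\cY_{m'}$ for a second admissible value $m'$, so $\{\eps,\eps'\}=\{0,k\}$. From $0\le C.D=\eps'+1-k$ we get $\eps'=k$, $m'=m-1$ and $C.D=1$. Write $C=C_{A,G}$ with $(A,G)\in\cE^\circ_{m-1}$. Since $D$ misses $\zeta$, Lemma \ref{l_charts}(2) shows that $A$ is constant and $D$ is the section $y=A$, $z=0$. Hence
$$\big(A,\ (y-A)G\big)\in\cE_m ,$$
and the divisor of this point is the nodal curve $C\cup D$. Its stable model, with marked point $p$, is $(C,p)$. Stable models of nodal curves can be formed in families \cite[\S X.6]{acg}, so a neighborhood of this point in $\cE_m$ maps to $\overline{\cM}_{g,1}$. As $\cE^\circ_m$ is dense in $\cE_m$, the point $(C,p)$ is a limit of points of $\cY_m$.
\end{proof}

\begin{thm}[{\cite[Theorem 5.6]{pfl}}]\label{t_main}
Let $r\ge3$, $d\ge2r+1$ and $S=S_{r,d}$, and write $d-1=m(r-1)+\eps$ with $0\le\eps<r-1$. The irreducible components of $\ms$ are exactly the following.
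\begin{enumerate}
\item In all cases, $\cw_{r,m,\eps}$, of dimension $\Delta=g+2m+\eps-2$.
\item If $r\ge4$ and $\eps=0$, also $\cw_{r,m-1,r-1}$, of dimension $\Delta+r-3$.
\item If $r=5$ and $d$ is even, also the closure of $\cwv$, of dimension $\Delta-\frac{\eps+1}2$.
\end{enumerate}
\end{thm}
\begin{proof}
The admissible values are $m$ and, if $\eps=0$, also $m-1$. By Propositions \ref{p_Y} and \ref{p_closure}, the corresponding loci $\cw$ are closed and irreducible, of dimensions $\Delta$ and $g+2(m-1)+k-2=\Delta+r-3$. By Proposition \ref{p_ver}, the locus $\cwv$, when present, is irreducible of dimension $g+\frac d2-3=\Delta-\frac{\eps+1}2$. Together these loci cover $\ms$, so we need only determine the inclusions among them. The Veronese case has $\eps$ odd, so at most two loci occur at once.

Suppose $\eps=0$ and $r=3$. A curve on a smooth quadric lies in both $\cY_m$ and $\cY_{m-1}$, as seen in the last proof. So the two loci coincide, by \eqref{e_cw}.

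Suppose $\eps=0$ and $r\ge4$. By Lemmas \ref{l_exists} and \ref{l_charts}(2), each of $\cY_m$ and $\cY_{m-1}$ contains a curve on a smooth scroll. The ruling is unique, so by \eqref{e_cw} this curve lies in just one of the two loci $\cw$. Hence neither contains the other.

Finally, $\cwv$ is disjoint from the closed set $\cw_{5,m,\eps}$, and its closure has too small a dimension to contain that set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_intro}]
Only the bounds on the dimensions remain. For admissible $m$ we have $2m+\eps\ge6$, so $\dim\cw_{r,m,\eps}\ge g+4$. The upper bound for this locus is equivalent to
$$\binom m2k+(m-3)\eps-6m+12\ge0 .$$
The left side equals $k-\eps\ge0$ if $m=2$, and is at least $(m-3)(m-4)\ge0$ if $m\ge3$. The Veronese component is the smaller of the two when it occurs, and its dimension is $g+\frac d2-3\ge g+3$ because $d\ge12$.
\end{proof}

\end{document}
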